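\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{A short proof of the Abramov formula for stationary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\mu$ be a generating probability measure on a countable group
  $G$, and let $\theta$ be the hitting measure of the $\mu$-random
  walk on a finite index subgroup $\Gamma$. Hartman, Lima and Tamuz
  showed that passing from $\mu$ to $\theta$ multiplies the
  Furstenberg entropy of every stationary space by $[G:\Gamma]$.

  We give a short, self-contained proof of this formula. It uses no
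  boundary theory, no ergodic theorem and no bound on the growth of
  the Radon-Nikodym cocycle, and it does not require $\mu$ to have
  finite entropy.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G$ be a countable group with a generating probability measure
$\mu$, and let $\Gamma$ be a subgroup of finite index. The
$\mu$-random walk $Z_n=X_1\cdots X_n$ comes back to $\Gamma$ after an
almost surely finite time $\tau$, and the law $\theta$ of $Z_\tau$ is
called the hitting measure. A $(G,\mu)$-stationary space $(X,\nu)$ is
also $(\Gamma,\theta)$-stationary~\cite{furstenberg}, so it has two
Furstenberg entropies, $h_\mu(X,\nu)$ and $h_\theta(X,\nu)$. Our
purpose is to give a simple proof of the relation between them.

\begin{theorem}[Abramov formula]\label{thm abramov}
  Let $\mu$ be a generating probability measure on a countable group
  $G$, and let $\theta$ be its hitting measure on a finite index
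  subgroup $\Gamma$. Then every $(G,\mu)$-stationary space $(X,\nu)$
  satisfies
  \begin{align*}
    h_\theta(X,\nu)=[G:\Gamma]\cdot h_\mu(X,\nu),
  \end{align*}
  as an equality in $[0,\infty]$.
\end{theorem}

For $\mu$ of finite entropy this is the main theorem of Hartman, Lima
and Tamuz~\cite{hlt}, who named it after Abramov's formula for induced
transformations~\cite{abramov}. They stop an unbounded martingale at
time $\tau$, and control the resulting error term by combining a bound
on the Radon-Nikodym cocycle, the finite entropy of $\mu$, and an
exponential estimate for conditioned return times.

Forghani~\cite{forghani} treated arbitrary stopping times of finite
mean, for the random walk entropy and for quotients of the
Furstenberg-Poisson boundary; he also discusses related earlier work
of Kaimanovich. His proof identifies the boundaries of the two walks
and compares almost sure growth rates of Radon-Nikodym derivatives.
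Zhang~\cite{zhang} recently reproved the formula for the random walk
entropy, together with the equality of the boundaries. Both authors
assume finite entropy. Closest in spirit to our argument is the
chapter on finite index subsemigroups in Benoist and
Quint~\cite{bq}. They compute the average of an integrable cocycle for
the measure induced on the kernel of a morphism onto a finite group,
by applying Kac's formula to Birkhoff sums over a skew product.

We too split the cocycle into one term per step, but we then simply
compute the law of each term. Take a $\nu$-random point $\xi$,
independent of the walk. The cocycle $\rho$, whose average is the
entropy, satisfies
\begin{align*}
  \rho(Z_\tau,\xi)=\sum_{k=1}^{\tau}\rho(X_k,\,X_{k+1}\cdots X_\tau\,\xi).
\end{align*}
The $k$th term depends on the future of the walk. Nevertheless, given
that this term is present, its argument has law exactly
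$\mu\times\nu$, and so its mean is $h_\mu(X,\nu)$. Summing over $k$,
as in the usual proof of Wald's identity~\cite{wald}, gives
$\E{\tau}\cdot h_\mu(X,\nu)$. The only other ingredient is the value
of $\E{\tau}$.

\begin{theorem}[Kac formula]\label{thm kac}
  In the setting of Theorem~\ref{thm abramov}, $\E{\tau}=[G:\Gamma]$.
\end{theorem}

This is an instance of Kac's recurrence theorem~\cite{kac}, and
appears in greater generality in~\cite{hlt}. We include a version of
the classical proof. Finally, as in~\cite{hlt}, Theorem~\ref{thm
  abramov} has a consequence for the random walk entropy.

\begin{corollary}\label{corollary}
  If in addition $\mu$ has finite entropy, then so does $\theta$, and
  $h(\Gamma,\theta)=[G:\Gamma]\cdot h(G,\mu)$.
\end{corollary}

Section~\ref{section preliminaries} fixes the notation. We prove
Theorem~\ref{thm kac} in Section~\ref{section kac}, and
Theorem~\ref{thm abramov} and its corollary in Section~\ref{section
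  abramov}.

\section{Preliminaries}\label{section preliminaries}

\subsection{Random walks and hitting times}

The measure $\mu$ is {\it generating} if every element of $G$ is a
product of one or more elements of its support. Let $X_1,X_2,\ldots$
be independent with law $\mu$, and put $Z_n=X_1\cdots X_n$. The law of
$Z_n$ is the convolution power $\mu^n$. For a right coset
$c\in\Gamma\backslash G$ let
\begin{align*}
  \tau_c=\min\{n\ge 1\,;\,cZ_n=\Gamma\}.
\end{align*}
Since $cZ_n$ is an irreducible Markov chain on the finite set
$\Gamma\backslash G$, each $\tau_c$ is almost surely finite. The {\it
  return time} is $\tau=\tau_\Gamma$, and the {\it hitting measure}
$\theta$ is the law of $Z_\tau$.

The {\it entropy} of $\mu$ is $H(\mu)=-\sum_g\mu(g)\log\mu(g)$. When
it is finite, the {\it random walk entropy} is
$h(G,\mu)=\lim_n H(\mu^n)/n$. These two notions are needed only for
Corollary~\ref{corollary}.

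\subsection{Stationary spaces and their entropy}

A probability space $(X,\nu)$ with a measurable $G$-action is {\it
  $(G,\mu)$-stationary} if $\mu*\nu=\nu$, where
$\mu*\nu=\sum_g\mu(g)\cdot g\nu$. Then
$\nu=\mu^n*\nu\ge\mu^n(g)\cdot g\nu$ for all $n$ and $g$. As $\mu$ is
generating, all the measures $g\nu$ are therefore equivalent, and we
may define the {\it Radon-Nikodym cocycle}
\begin{align*}
  \rho(g,x)=-\log\frac{dg^{-1}\nu}{d\nu}(x).
\end{align*}
By the chain rule, for $\nu$-almost every $x$ and all $g,g'\in G$,
\begin{equation}\label{eq cocycle}
  \rho(gg',x)=\rho(g,g'x)+\rho(g',x).
\end{equation}
The {\it Furstenberg entropy} with respect to $\lambda=\mu$ or
$\lambda=\theta$ is
\begin{align*}
  h_\lambda(X,\nu)=\sum_{g}\lambda(g)\int_X\rho(g,x)\,d\nu(x)
  =\int\rho\,d(\lambda\times\nu).
\end{align*}
The integral is well defined: the negative part of $\rho$ satisfies
$\rho^-\le e^{-\rho}$, and $e^{-\rho(g,\cdot)}$ is a probability
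density, so that
\begin{equation}\label{eq negative part}
  \int\rho^-\,d(\lambda\times\nu)\le 1.
\end{equation}
By Jensen's inequality, $h_\lambda(X,\nu)\in[0,\infty]$.

\section{Return time and index: the Kac formula}\label{section kac}

\begin{proof}[Proof of Theorem~\ref{thm kac}]
  Let $q_k=\sum_c\P{\tau_c=k}$, the sum being over all right cosets.
  Each $g\in G$ permutes the cosets by $c\mapsto cg$. Hence $q_1=1$
  and, conditioning on the first step,
  \begin{align*}
    q_{k+1}=\sum_{g}\mu(g)\sum_{c\,:\,cg\neq\Gamma}\P{\tau_{cg}=k}
    =q_k-\P{\tau=k}.
  \end{align*}
  Thus $q_k=\P{\tau\ge k}$, and
  $\E{\tau}=\sum_{k\ge1} q_k=\sum_c\P{\tau_c<\infty}=[G:\Gamma]$.
\end{proof}

\section{The Abramov formula}\label{section abramov}

Let $(X,\nu)$ be $(G,\mu)$-stationary, and let $\xi$ be a random point
of $X$ with law $\nu$, independent of the walk. For $k\ge0$ define, on
the event $\{\tau\ge k\}$,
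\begin{align*}
  \xi_k=X_{k+1}\cdots X_\tau\,\xi,
\end{align*}
where an empty product is the identity. The next lemma says that
$\xi_k$ has law $\nu$ whatever the first $k$ steps were. Its case
$k=0$ is Furstenberg's observation that
$\theta*\nu=\nu$~\cite{furstenberg}, and its proof is the familiar
stopping argument for that fact.

\begin{lemma}\label{lemma law}
  Let $A\subset\{\tau\ge k\}$ be an event determined by
  $X_1,\ldots,X_k$. Then, for every measurable $B\subset X$,
  \begin{align*}
    \P{A,\ \xi_k\in B}=\P{A}\cdot\nu(B).
  \end{align*}
\end{lemma}

\begin{proof}
  Let $k\le j\le n$. Like $\xi$ itself, the point $X_{j+1}\cdots
  X_n\xi$ is independent of $X_1,\ldots,X_j$ and has law
  $\mu^{n-j}*\nu=\nu$. Since $A\cap\{\tau=j\}$ is determined by
  $X_1,\ldots,X_j$, we may substitute one point for the other:
  \begin{align*}
    \P{A,\ \tau=j,\ X_{k+1}\cdots X_j\xi\in B}
    =\P{A,\ \tau=j,\ X_{k+1}\cdots X_n\xi\in B}.
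  \end{align*}
  Summing over $k\le j\le n$ gives
  \begin{align*}
    \P{A,\ \tau\le n,\ \xi_k\in B}
    =\P{A,\ \tau\le n,\ X_{k+1}\cdots X_n\xi\in B}.
  \end{align*}
  The right hand side is within $\P{\tau>n}$ of
  $\P{A,\ X_{k+1}\cdots X_n\xi\in B}=\P{A}\cdot\nu(B)$. Now let
  $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm abramov}]
  Let $k\ge1$. The event $\{\tau\ge k\}$ is determined by
  $X_1,\ldots,X_{k-1}$, so $A=\{\tau\ge k,\ X_k=g\}$ has probability
  $\P{\tau\ge k}\cdot\mu(g)$. By Lemma~\ref{lemma law}, every
  measurable $f\ge 0$ on $G\times X$ therefore satisfies
  \begin{align*}
    \E{\ind{\tau\ge k}\,f(X_k,\xi_k)}
    =\P{\tau\ge k}\cdot\int f\,d(\mu\times\nu).
  \end{align*}
  Summing over $k$ and using Theorem~\ref{thm kac}, we get
  \begin{equation}\label{eq wald}
    \E{\sum_{k=1}^\tau f(X_k,\xi_k)}=[G:\Gamma]\cdot\int f\,d(\mu\times\nu).
  \end{equation}
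  Apply this to $\rho^+$ and to $\rho^-$. For $\rho^-$ both sides are
  finite, by Eq.~\ref{eq negative part}, so we may subtract to obtain
  Eq.~\ref{eq wald} for $f=\rho$. Since $(Z_\tau,\xi)$ has law
  $\theta\times\nu$, the cocycle relation (Eq.~\ref{eq cocycle}) now
  yields
  \[
    h_\theta(X,\nu)=\E{\rho(Z_\tau,\xi)}
    =\E{\sum_{k=1}^\tau\rho(X_k,\xi_k)}
    =[G:\Gamma]\cdot h_\mu(X,\nu).\qedhere
  \]
\end{proof}

The subgroup entered this proof only through the value of $\E{\tau}$.
The same lines thus show that $h_\theta(X,\nu)=\E{\tau}\cdot
h_\mu(X,\nu)$ for every stationary space, whenever $\tau\ge1$ is a
stopping time of finite mean and $\theta$ is the law of $Z_\tau$.

It remains to deduce the corollary. Here, and only here, we quote two
results of boundary theory. First, the Furstenberg-Poisson boundary of
$(G,\mu)$, viewed as a $\Gamma$-space, is the Furstenberg-Poisson
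boundary of $(\Gamma,\theta)$~\cite{furstenberg}. Second, for a
generating measure of finite entropy on a countable group, the
Furstenberg entropy of this boundary equals the random walk
entropy~\cite{kv}.

\begin{proof}[Proof of Corollary~\ref{corollary}]
  The measure $\theta$ is generating on $\Gamma$, as one sees by
  cutting a path from the identity to $\gamma\in\Gamma$ at its visits
  to $\Gamma$. Almost surely
  $\theta(Z_\tau)\ge\mu(X_1)\cdots\mu(X_\tau)$. Hence Eq.~\ref{eq
    wald}, with $f(g,x)=-\log\mu(g)$, gives
  \begin{align*}
    H(\theta)=\E{-\log\theta(Z_\tau)}\le[G:\Gamma]\cdot H(\mu)<\infty,
  \end{align*}
  a bound that is also proved in~\cite{forghani}. The two quoted
  results therefore apply, and the corollary is Theorem~\ref{thm
    abramov} for the Furstenberg-Poisson boundary.
\end{proof}

\end{document}
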